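\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Dfour}{\mathsf{D}_4}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Root lattices and cluster type boundaries on $\pp^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moraga and Oda classified the irreducible semi-log canonical quartic surfaces $S\subset\pp^3$ whose complement contains a three-dimensional algebraic torus. We give a short proof of their classification through a single criterion: if $S$ has coregularity zero, then the torus exists if and only if a lattice attached to $S$ does not contain $\Dfour$. The obstruction comes from Riemann--Roch on a rational surface. It replaces both the deformation argument and the irrationality theorems of the original proof.
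\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S\subset\pp^3$ be a complex quartic surface such that $(\pp^3,S)$ is log canonical. The pair is of \emph{cluster type} if there is an open embedding $\G_m^3\hookrightarrow\pp^3\setminus S$. This agrees with the general definition \cite[Theorem~2.9]{AFM}, and it forces the pair to have coregularity zero. Ducat showed that every quartic pair of coregularity zero is crepant birational to a toric pair \cite{Duc}. Being of cluster type is more restrictive. Alves da Silva, Figueroa and Moraga decided it when $S$ is reducible, has a triple point, or has a non-planar double curve \cite{AFM}. The general question \cite[Problem~6.8]{Mor} was answered by Moraga and Oda \cite{MO}. In this article we give a simpler proof of their answer.

From now on, $S=\{F=0\}$ is irreducible and $(\pp^3,S)$ is log canonical of coregularity zero. Let $\pi\colon Y\to S$ be the minimal resolution of the normalization. Write $K_Y+D=\pi^*K_S$, let $H$ be the pull-back of the plane class, and set
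\[
\Lambda(S):=\{\alpha\in\Pic(Y)\mid \alpha\cdot H=0\text{ and }\alpha\cdot D'=0\text{ for every component $D'$ of }D\}.
\]
We say that a lattice \emph{contains} $\Dfour$ if it has classes $\alpha_0,\dots,\alpha_3$ of square $-2$ such that $\alpha_1,\alpha_2,\alpha_3$ are pairwise orthogonal and each has product $1$ with $\alpha_0$.

\begin{theorem}\label{thm:criterion}
The pair $(\pp^3,S)$ is of cluster type if and only if $\Lambda(S)$ does not contain $\Dfour$.
\end{theorem}

The next three theorems make this explicit. They are Theorems~1.5, 1.6 and~1.7 of \cite{MO}.

Suppose first that $S$ is normal and has no triple point. Then $S$ has a cusp
\[
T_{2,q,r}\colon\ x^2+y^q+z^r+xyz=0,\qquad q\le r,\qquad \tfrac1q+\tfrac1r<\tfrac12 .
\]
By the known classification of such quartics \cite[Proposition~3.1 and \S5.2--5.3]{Duc}, there are coordinates $[w:x:y:z]$ in which the cusp is $p=[1:0:0:0]$ and $F$ has one of the forms
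\begin{align}
F&=w^2x^2+b_2wx+c_4,\tag{A.2}\\
F&=a_0w^2z^2+b_0wy^3+c_1wxz+d_2wz+e_0x^3z+f_2x^2+g_3x+h_4,\tag{A.3}\\
F&=Q^2+wy^3+(2a_1x+b_2)Q+c_2x^2+d_3x+e_4,\qquad Q=wz+x^2.\tag{A.4}
\end{align}
Subscripts indicate degrees. In (A.2) the coefficients are forms in $x,y,z$, and $q\ge4$. In (A.3) and (A.4) they are forms in $y,z$, and $q=3$. For (A.2) we put
\[
B:=b_2^2-4c_4,\qquad T:=\{v^2=B(x,y,z)\}\subset\pp(1,1,1,2),\qquad C_T:=T\cap\{x=0\}.
\]

\begin{theorem}\label{thm:A2}
Let $S$ be of type \textup{(A.2)} with a cusp $T_{2,q,r}$. Then $(\pp^3,S)$ is of cluster type if and only if $T$ has an $A_m$ point with $m\ge2$ on $C_T$. This fails if $r\le6$. It holds if $q+r\ge13$ and $(q,r)\ne(6,7)$.
\end{theorem}

\begin{theorem}\label{thm:A34}
Let $S$ be normal with a cusp $T_{2,3,r}$. In type \textup{(A.3)}, the pair $(\pp^3,S)$ is of cluster type if and only if $r\ge11$. In type \textup{(A.4)}, it is of cluster type if and only if $r\ge12$.
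\end{theorem}

Now suppose that $S$ is non-normal and has no triple point, and let $\Sigma$ be its double curve. The zero-dimensional log canonical centers of $(\pp^3,S)$ are the degenerate cusps
\[
T_{2,q,\infty}\colon\ u^2=v^2(w^2+v^{q-2}),\qquad 3\le q\le\infty,
\]
where $v^\infty=0$. If $\Sigma$ is a line, the conductor is a curve of bidegree $(2,2)$ on the exceptional divisor of the blow-up of $\Sigma$. The labels below are those of \cite{MO}.

\begin{theorem}\label{thm:B}
Let $S$ be non-normal with no triple point, and let $q$ be the largest index of a degenerate cusp of $S$. Then $(\pp^3,S)$ is of cluster type exactly in the following cases:
\begin{enumerate}
\item $\Sigma$ is not planar, that is, $\Sigma$ is a twisted cubic \textup{(B.3;$\alpha$)}, a conic together with a line \textup{(B.3;$\beta$)}, or a chain of three lines \textup{(B.4;$\beta$)};
\item $\Sigma$ is a line and the conductor is a union of two curves of bidegree $(1,1)$ \textup{(B.1;$\alpha$)};
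\item $\Sigma$ is a line, the conductor is not such a union \textup{(B.1;$\beta$)}, and $q\ge7$;
\item $\Sigma$ is a smooth conic \textup{(B.2;$\alpha$)} and $q\ge4$;
\item $\Sigma$ is a pair of incident lines \textup{(B.2;$\beta$)} and $(\pp^3,S)$ has at least two zero-dimensional log canonical centers.
\end{enumerate}
\end{theorem}

\subsection{Strategy of the proof}
To exclude a torus, Moraga and Oda prove that the cluster type property is constant in equisingular families. They then determine the equisingular strata and their adjacencies. In fourteen of these strata they find a quartic whose cyclic cover of degree four is an irrational threefold.

We work on one surface at a time. A torus in $\pp^3\setminus S$ yields a surface $G$ with $S\setminus G\cong\G_m^2$. The reflection in a $(-2)$-class of $\Lambda(S)$ fixes the class of the part of $\pi^*G$ outside $D$. That part is a rigid divisor, and this forces the $(-2)$-classes to form a root system of type $A$ (Theorem~\ref{thm:obstruction}). Next, whenever we do not see a torus at once, an affine piece of $S$ lies in a del Pezzo surface or in a conic bundle. On these, four blow-ups of a ruled surface produce a $\Dfour$. In the conic bundle case, the degree of one determinant decides between a torus and a $\Dfour$.

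Several ingredients are borrowed. Toric models of surfaces are due to Gross, Hacking and Keel \cite[Proposition~1.3]{GHK}. The use of Riemann--Roch for numerical exceptional curves follows Friedman \cite[\S5]{Fri}. The closest precedent we know for the criterion is Mandel's classification of positive Looijenga pairs, where lattices of type $D$ and $E$ mark the non-acyclic cases \cite{Man}. The role of $A$-type singularities on cluster type surfaces in \cite{MY} is also related. Birational models like ours are classical and are used in \cite{Duc,MO}. Lemma~\ref{lem:split} is the torus construction of \cite{MO}, and our tori for (A.2) and (B.2;$\alpha$) are essentially theirs. No result proved in \cite{MO} is used. We do not reprove their theorem on families or their count of cusps, since the classification needs neither.

\section{Preliminaries}

Let $\Omega$ be a rational $3$-form on $\pp^3$ with divisor $-S$, and let $\omega$ be its residue on $S$. Thus $\omega$ has divisor $-D$ on $Y$. A \emph{cycle} is a rational curve with one node or a polygon of smooth rational curves. We write $A_0$ for a smooth point and $A_\infty$ for a normal crossing point.

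\subsection{The boundary and its first blow-up}
The set $\pi(D)$ consists of the singular points of $S$ that are not Du Val.

\begin{lemma}\label{lem:cycle}
The surface $Y$ is rational and $D$ is a cycle. Hence $\pi(D)$ is connected, and every divisor over $Y$ along which $\omega$ has a pole is a rational curve.
\end{lemma}

\begin{proof}
By adjunction, $D$ is effective and $(Y,D)$ is log canonical of coregularity zero (see \cite[Chapter~4]{Kol}). So $D$ is a nodal curve with at least one node. Its dualizing sheaf is trivial, so the connected component of this node is a cycle. Since $-K_Y\sim D$, the surface $Y$ is birationally ruled. If it were irrational, the cycle would lie in a fiber of the ruling, which is a tree. Thus $Y$ is rational. Then $H^1(Y,K_Y)=0$, so $D$ is connected.
\end{proof}

We use two kinds of blow-up $X\to\pp^3$:
\begin{itemize}
\item[(a)] the blow-up of a smooth rational curve $\Gamma$ at every point of which $S$ has multiplicity two;
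\item[(b)] the blow-up of a point with weights $(1,1,1)$, $(1,1,2)$ or $(1,2,3)$ in local coordinates, such that the weighted order of $F$ is the sum of the weights and its initial form vanishes at no singular point of the weighted plane.
\end{itemize}
Let $E$ be the exceptional divisor, $\widetilde S$ the strict transform of $S$, and $C:=\widetilde S|_E$.

\begin{lemma}\label{lem:blowup}
The following statements hold.
\begin{enumerate}
\item The curve $C$ is a cycle, and $\widetilde S$ is smooth at its smooth points. At a node, $\widetilde S$ is an $A_m$ point $\{uv=\epsilon^{m+1}\}$ with $C=\{\epsilon=0\}$ and $0\le m\le\infty$.
\item In case \textup{(a)}, the map $C\to\Gamma$ is finite of degree two. The nodes of $C$ correspond bijectively to the degenerate cusps on $\Gamma$, and $m=q-3$ over $T_{2,q,\infty}$.
\item In case \textup{(b)}, suppose that the point is a cusp $T_{2,q,r}$. If $q=3$, there is one node, with $m=r-7$. If $q=4$, there is one node, with $m=r-5$. If $q\ge5$, there are two nodes, with $m=q-5$ and $m=r-5$.
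\end{enumerate}
\end{lemma}

\begin{proof}
The map $(X,\widetilde S+E)\to(\pp^3,S)$ is crepant. By adjunction, $C$ is an anticanonical curve in the smooth locus of the rational surface $E$, with at worst nodes. So it is a cycle or a smooth elliptic curve. The latter contradicts Lemma~\ref{lem:cycle}, since $\omega$ has a pole along $C$. The Morse lemma with parameter $\epsilon$ gives the rest of (1).

In case (a), there are analytic coordinates with $\Gamma=\{u=v=0\}$ and $S=\{u^2=v^2g(v,w)\}$. Then $\widetilde S=\{u_1^2=g(v,w)\}$ and $C=\{v=0\}$. By (1), $g(0,w)$ vanishes to order at most two. Orders zero and one give a normal crossing point and a pinch point, over which $(X,\widetilde S+E)$ is log smooth. In order two we may take $g=w^2+v^{q-2}$. This proves (2).

In (3), the surface $\widetilde S$ has Du Val singularities along $C$, and $K_{\widetilde S}\sim-C$ is ample over $S$. So $\widetilde S$ is the relative canonical model of the cusp, and it depends only on the analytic germ. We may therefore use the equation $x^2+y^q+z^r+xyz$, with weights $(3,2,1)$ if $q=3$ and $(2,1,1)$ if $q\ge4$. In the chart $z=\epsilon$ the strict transforms are
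\[
x_1^2+x_1y_1+y_1^3+\epsilon^{r-6}=0
\qquad\text{and}\qquad
x_1^2+x_1y_1+\epsilon^{q-4}y_1^q+\epsilon^{r-4}=0 .
\]
The only other node of $C$ occurs for $q\ge5$, in the symmetric chart $y=\epsilon$.
\end{proof}

\subsection{Families of conics}
Consider a polynomial whose coefficients are functions of one parameter,
\begin{equation}\label{eq:conic}
f=au^2+2buv+cv^2+2du+2ev+g,
\end{equation}
and put
\[
M:=\begin{pmatrix}a&b&d\\ b&c&e\\ d&e&g\end{pmatrix},\qquad \delta:=b^2-ac,\qquad \Delta:=\det M .
\]
Let $X_f$ be the family of projective conics defined by $M$. Let $C_f\subset X_f$ be the divisor cut out by the line at infinity.

\begin{lemma}\label{lem:split}
Suppose that $\pp^3$ has an open subset $\G_m\times\A^2$, with coordinates $(t;u,v)$, on which $S$ is given by \eqref{eq:conic}. If $\delta$ is the square of a unit of $\cc[t^{\pm1}]$, then $(\pp^3,S)$ is of cluster type.
\end{lemma}

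\begin{proof}
By Gauss's lemma, the quadratic part of $f$ is a product of two linear forms over $\cc[t^{\pm1}]$. Their determinant is a unit. After an affine change of $(u,v)$ we get $f=uv+g(t)$. Then $(t,u,f)$ identifies $\{uf\ne0\}$ with $\G_m^3$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let the parameter $s$ vary in a small disc. Assume that $M(0)\ne0$, that $\ord\delta\le2$, and that $k:=\ord\Delta$ is finite.
\begin{enumerate}
\item If $\ord\delta\le1$, then $X_f$ has Du Val singularities, and the central fiber of its minimal resolution has $k+1$ components.
\item Suppose that $\ord\delta=2$ and $X_f$ is normal. For $m\ge4$, we have $k=m+1$ if and only if $X_f$ has an $A_m$ point on $C_f$.
\item If $X_f$ is not normal, then the central fiber is a double line along which $X_f$ is singular. In this case, $k\ge5$ if and only if $X_f$ has a degenerate cusp outside $C_f$.
\end{enumerate}
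\end{lemma}

\begin{proof}
Diagonalize $M$ over $\cc\{s\}$. Then
\[
X_f=\{u_0^2+s^iu_1^2+s^ju_2^2=0\},\qquad i\le j,\qquad k=i+j .
\]
If the line at infinity is $\sum\lambda_nu_n=0$, then up to a unit
\begin{equation}\label{eq:delta}
\delta=\lambda_0^2s^{i+j}+\lambda_1^2s^j+\lambda_2^2s^i .
\end{equation}
Hence $i\le\ord\delta\le2$. If $i=j=0$, the fiber is smooth. If $i=0<j$, it consists of two lines meeting at the point $[0:0:1]$, which has type $A_{j-1}$. If $i=1$, it is a double line, and the singularities are $2A_1$ for $j=1$, $A_3$ for $j=2$, and $D_{j+1}$ for $j\ge3$. If $i=2$, the surface is singular along the fiber. This proves (1), the first claim of (3), and the ``if'' part of (2).

Now let $\ord\delta=2$ and $k\ge5$. Then $j\ge3$, so \eqref{eq:delta} gives $i+2\ord\lambda_2=2$. In the normal case, $i=0$ and $\lambda_2(0)=0$, so the $A_{k-1}$ point lies on $C_f$. In the non-normal case, $i=2$ and $\lambda_2(0)\neq0$, so $[0:0:1]$ is a point $T_{2,j,\infty}$ outside $C_f$. Finally, if $i=2$ and $k\le4$, then $j=2$, and there are only normal crossing and pinch points.
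\end{proof}

\section{Roots and the cluster type condition}

\subsection{The obstruction}
We first restrict a torus to the boundary.

\begin{lemma}\label{lem:restrict}
If $(\pp^3,S)$ is of cluster type, then there is a surface $G\not\supset S$ such that $S\setminus G\cong\G_m^2$, and $\omega$ restricts to an invariant form on this torus.
\end{lemma}

\begin{proof}
Let $\mathbb T\subset\pp^3\setminus S$ be an open torus. It is affine and has non-constant units. So its complement in $\pp^3$ is $S\cup G$, where $G$ is a non-empty surface not containing $S$. On $\mathbb T$, the form $\Omega$ is a character times an invariant form. The pair is log canonical, so $\Omega$ has at most a simple pole along every toric divisor. Thus the character is trivial.

A divisor along which the invariant form has a pole is toric. Indeed, its center on a smooth toric compactification is a stratum, and it is reached by repeatedly blowing up its center \cite[Lemma~2.45]{KM}. So there are torus coordinates $x_1,x_2,x_3$ in which $\ord_S$ is the $x_3$-adic valuation. The variety $\pp^3\setminus G$ is smooth and affine, with coordinate ring
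\[
\{h\in\mathcal O(\mathbb T)\mid\ord_Sh\ge0\}=\cc[x_1^{\pm1},x_2^{\pm1},x_3].
\]
In it, $S$ is given by $x_3=0$.
\end{proof}

\begin{theorem}\label{thm:obstruction}
If $(\pp^3,S)$ is of cluster type, then $\Lambda(S)$ does not contain $\Dfour$.
\end{theorem}

\begin{proof}
\emph{Step 1: a toric model.} Let $G$ be as in Lemma~\ref{lem:restrict}. The torus $S\setminus G$ is an open subset of $Y$, and it gives a birational map $\sigma\colon Y\dashrightarrow\pp^2$. If $\sigma$ is undefined at a point, then $\sigma^{-1}$ contracts a curve to that point \cite[Lemma~II.10]{Bea}. This curve is a coordinate line, along which $\omega$ has a pole. So the point is a node of $D$. Blow it up, add the exceptional curve to $D$, and repeat. Pull-back identifies $\Lambda(S)$ with the analogous lattice on the blow-up. We may therefore assume that $\sigma$ is a morphism.

Factor $\sigma$ into blow-ups of points outside the torus. Since $\omega$ has no zeros on $Y$, each center lies on the polar cycle of $\omega$. Blowing up a node adds a component to this cycle, and blowing up a smooth point does not. Hence the curves in $Y\setminus\G_m^2$ that do not lie in $D$ form disjoint chains $R_1,\dots,R_l$. In each chain, $R_l$ is a $(-1)$-curve meeting $D$, and the others are $(-2)$-curves disjoint from $D$. Put $e_i:=R_i+\dots+R_l$. Taken over all chains, the $e_i$ are pairwise orthogonal, with $e_i^2=K_Y\cdot e_i=-1$. Let $\mathcal L$ be their span. Since $\Pic(\G_m^2)=0$, the group $\Pic(Y)$ is generated by $\mathcal L$ and the components of $D$.

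On the minimal resolution, the image of $R_l$ meets $D$ and is not contained in it. So it has negative canonical degree and is not contracted in $S$. Hence $H\cdot e_i>0$.

\emph{Step 2: a rigid divisor.} The divisor $\pi^*G$ is linearly equivalent to a multiple of $H$, and its support is $Y\setminus\G_m^2$. Let $R$ be its part outside $D$, and write $R=\sum b_ie_i$. We claim that every $b_i$ is positive. In a given chain, $b_1$ is the coefficient of $R_1$ in $R$, so $b_1>0$. For $i<l$ we have
\[
b_{i+1}-b_i=R\cdot R_i=\pi^*G\cdot R_i\ge0 .
\]
This proves the claim. As $R$ is contracted by $\sigma$, it is the only effective divisor in its class.

\emph{Step 3: reflections.} Let $\alpha\in\Lambda(S)$ have square $-2$, and let $s(x):=x+(x\cdot\alpha)\alpha$. The isometry $s$ fixes $H$ and the components of $D$. So it fixes $K_Y$ and the class of $R$. By Riemann--Roch, $\chi(s(e_i))=\chi(e_i)=1$. Moreover
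\[
(K_Y-s(e_i))\cdot H=-D\cdot H-e_i\cdot H<0,
\]
so $h^2(s(e_i))=0$. Thus $s(e_i)$ is the class of an effective divisor $E_i$. Now $\sum b_iE_i\sim R$, and hence $\sum b_iE_i=R$. Since all $b_i$ are positive, each $E_i$ is supported on $R$. Therefore $(e_i\cdot\alpha)\alpha\in\mathcal L$ for all $i$.

Some $e_i\cdot\alpha$ is non-zero, since otherwise $\alpha$ would be orthogonal to $\Pic(Y)$. So $\alpha=-\sum(e_i\cdot\alpha)e_i$. From $\alpha^2=-2$ and $K_Y\cdot\alpha=0$ we get $\alpha=e_i-e_j$ for some $i\ne j$. Orthogonal classes of this form have disjoint sets of indices. So at most two pairwise orthogonal ones have non-zero product with a given $e_i-e_j$. This excludes $\Dfour$.
\end{proof}

\subsection{Del Pezzo models}
Let $\Pi$ be a plane containing $\pi(D)$, and let $V$ be the minimal resolution of $S\setminus\Pi$. For a smooth projective compactification $Z$ of $V$, consider the lattice of classes orthogonal to all curves in $Z\setminus V$. It does not change when we blow up a point outside $V$, so it is independent of $Z$. Taking $Z=Y$, we see that it is a sublattice of $\Lambda(S)$.

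Suppose that $Z$ has a $\pp^1$-fibration with fiber class $\Phi$. Let $e_1,\dots,e_4$ be the total transforms of four successively contracted $(-1)$-curves in fibers. Then
\begin{equation}\label{eq:D4}
\alpha_0=e_2-e_3,\qquad \alpha_1=e_1-e_2,\qquad \alpha_2=e_3-e_4,\qquad \alpha_3=\Phi-e_1-e_2
\end{equation}
form a $\Dfour$. These classes are orthogonal to $K_Z$, to $\Phi$, and to the components of every fiber in which nothing was contracted.

\begin{proposition}\label{prop:dP}
Let $\Pi\supset\pi(D)$ be a plane, and suppose that $S\setminus\Pi\cong T\setminus C_T$. Here $T$ is a Gorenstein del Pezzo surface of degree $d$, and $C_T\in|-K_T|$ is a cycle along which $T$ is as in Lemma~\ref{lem:blowup}\textup{(1)}. Then $\Lambda(S)$ contains $\Dfour$ in each of the following cases:
\begin{enumerate}
\item $d=1$ and $m\le3$ at the node of $C_T$;
\item $d=2$ and $m\le1$ at each node of $C_T$;
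\item $d=4$, $T$ is smooth along $C_T$, and $C_T$ is irreducible or a union of two conics.
\end{enumerate}
\end{proposition}

\begin{proof}
On the minimal resolution of $T$, the complement of $V$ is an anticanonical cycle. If this cycle is reducible, a component of anticanonical degree $n$ has square $n-2$. We list the reducible cycles by their self-intersections and contract $(-1)$-components as shown:
\[
\begin{array}{ll}
d=1\colon & (-1,-2)\to\text{irreducible},\qquad (-1,-2,-2)\to(-1,-1)\to\text{irreducible},\\
& (-1,-2,-2,-2)\to(-1,-2,-1)\to(-1,0);\\[1mm]
d=2\colon & (0,-2),\qquad (-1,-1)\to\text{irreducible},\qquad (-1,-2,-1)\to(-1,0),\\
& (-1,-2,-1,-2)\to(0,-1,-1)\to(0,0);\\[1mm]
d=4\colon & (0,0).
\end{array}
\]
We obtain a smooth rational compactification $Z$ of $V$ with $K_Z^2\le4$. Its anticanonical boundary is irreducible, or has two components, one of them of square zero. In the first case, choose any $\pp^1$-fibration of $Z$. In the second, choose the one having that component as a fiber. There are $8-K_Z^2\ge4$ curves to contract in fibers, and the classes \eqref{eq:D4} are orthogonal to the boundary components.
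\end{proof}

\subsection{Conic bundle models}
The next proposition treats type (A.4) and quartics with a double line together.

\begin{proposition}\label{prop:conic}
Let $f\in\cc[t][u,v]$ be as in \eqref{eq:conic}, where $\delta$ has degree two and distinct roots. Suppose that for some plane $\Pi$ and some $\ell\in\{1,t\}$ there is an isomorphism
\[
\pp^3\setminus\Pi\cong\{(t,u,v,\theta)\in\A^4\mid f=\ell\theta\}
\]
under which $S$ is $\{\theta=0\}$.
\begin{enumerate}
\item If $\deg\Delta\le3$ or $\Delta=0$, then $(\pp^3,S)$ is of cluster type.
\item If $\deg\Delta\ge4$, then $\pi(D)\subset\Pi$ and $\Lambda(S)$ contains $\Dfour$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) After an affine change of $t$, the polynomial $\delta$ is proportional to $t^2-1$, and $\ell=\ell_1t+\ell_0$. Affine changes of $(u,v)$ over $\cc[t]$ multiply $\delta$ and $\Delta$ by non-zero constants. Since $\delta$ is not a square, $a$ and $c$ stay non-zero under such changes.

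Gauss reduction by the Euclidean algorithm gives $\deg b<\deg a\le\deg c$, and so $\deg ac=2$. If $a$ is not constant, the quadratic part of $f$ is $t\varphi_1+\varphi_0$, with $\varphi_0,\varphi_1\in\cc[u,v]$. Moving a zero of $\varphi_1$ to $(1,0)$ then makes $a$ constant. By completing the square, we turn the quadratic part into $u^2-(t^2-1)v^2$, which is equivalent to $u^2+2tuv+v^2$. Translating $(u,v)$ by $(\lambda,\mu)$ adds $(\lambda+t\mu,\,t\lambda+\mu)$ to $(d,e)$. Removing leading terms in this way, we make $d$ and $e$ constant. Now
\[
f=u^2+2tuv+v^2+2du+2ev+g(t),\qquad \Delta=(1-t^2)g+2det-d^2-e^2 .
\]
The hypothesis gives $g=g_1t+g_0$. So the equation $f=\ell\theta$ is linear in $t$, with coefficient $\eta:=2uv+g_1-\ell_1\theta$. Where $u\eta\neq0$, we can recover $v$ and then $t$ from $(u,\eta,\theta)$. These three functions identify $\{u\eta\theta\ne0\}$ with $\G_m^3$.

(2) We have $S\setminus\Pi\cong X_f\setminus C_f$. By Lemma~\ref{lem:fiber}(1), $X_f$ has Du Val singularities, so $\pi(D)\subset\Pi$. Since $\delta$ is square-free and non-constant, $C_f$ is smooth and irreducible. In particular, $X_f$ is smooth along $C_f$. By adjunction, $K_{X_f}+C_f\sim0$.

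Extend the minimal resolution of $X_f\to\A^1$ to a smooth projective surface $Z\to\pp^1$. Then $Z\setminus V$ consists of the closure $\overline C_f$ and the fiber at infinity. The divisor $K_Z+\overline C_f$ is equivalent to one supported on that fiber. By Lemma~\ref{lem:fiber}(1), we can contract $\deg\Delta\ge4$ curves in the fibers over $\A^1$. The resulting classes \eqref{eq:D4} are orthogonal to every component of $Z\setminus V$.
\end{proof}

\section{Normal quartic surfaces}

In this section $S$ is normal, with a cusp at $p=[1:0:0:0]$. By Lemma~\ref{lem:cycle}, $\pi(D)=\{p\}$. In each case we find either a torus or a $\Dfour$. By Theorem~\ref{thm:obstruction}, the second outcome excludes the first.

\subsection{Quartics of type (A.2)}

\begin{proof}[Proof of Theorem~\ref{thm:A2}]
We have $4F=(2wx+b_2)^2-B$. For $\Pi=\{x=0\}$, the substitution $v=2wx+b_2$ gives $S\setminus\Pi\cong T\setminus C_T$. The surface $T$ is a del Pezzo surface of degree two. Blow up $p$ with weights $(2,1,1)$ on $(x,y,z)$. The exceptional curve is
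\[
C=\{x^2+b_2(0,y,z)x+c_4(0,y,z)=0\}\subset\pp(2,1,1).
\]
Completing the square gives $C\cong C_T$. So $C_T$ is a cycle, and the Morse lemma describes $T$ along $C_T$ as in Lemma~\ref{lem:blowup}(1). If $m\le1$ at each node, then Proposition~\ref{prop:dP} gives a $\Dfour$.

Suppose that $m\ge2$ at some node, and place it over $[x:y:z]=[0:0:1]$. Then $B=z^2B_2+zB_3+B_4$, where the $B_i$ are forms in $x,y$. The form $B_2$ is a square because $m\ge2$. Also $B_2(0,y)\neq0$, because $C_T$ has a node. So we may assume that $B_2=y^2$. On the chart $x=1$,
\[
4F=v^2-y^2z^2-B_3(1,y)z-B_4(1,y).
\]
This is quadratic in $(v,z)$ with $\delta=y^2$, and Lemma~\ref{lem:split} gives a torus.

It remains to compare $m$ with $(q,r)$. Say that a node of $C$ has \emph{index} $n$ if $\widetilde S$ has type $A_{n-5}$ there. By Lemma~\ref{lem:blowup}(3), there is one node, of index $r$, if $q=4$. Otherwise there are two, of indices $q$ and $r$. Place a node of index $n$ over $[y:z]=[0:1]$. In the chart $(w,x,y,z)=(1,\epsilon^2x_1,\epsilon y_1,\epsilon)$, the surface $\widetilde S$ is
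\begin{equation}\label{eq:A2}
x_1^2+x_1b_2(\epsilon x_1,y_1,1)+c_4(\epsilon x_1,y_1,1)=0 .
\end{equation}
It maps to the chart $z=1$ of $T$ by $(x,y,v)=(\epsilon x_1,\,y_1,\,2x_1+b_2(\epsilon x_1,y_1,1))$. If $x_1\ne0$ at the node, this map is a local isomorphism, and $T$ has type $A_{n-5}$.

If $x_1=0$ at the node, we call the node \emph{special}. Then $b_2(0,0,1)=0$ and $y^2$ divides $c_4(0,y,z)$. We have $\partial_xc_4(0,0,1)\ne0$, since otherwise $S$ would be singular along $\{x=y=0\}$. So $T$ is smooth at the corresponding point. Moreover, \eqref{eq:A2} reads $x_1\gamma+c_4(0,y_1,1)=0$, where $(x_1,y_1,\gamma)$ are local coordinates. Therefore $n-4$ is the multiplicity of this root of the non-zero quartic form $c_4(0,y,z)$.

Thus an $A_m$ point of $T$ with $m\ge2$ on $C_T$ requires $r\ge7$. Suppose there is no such point, so that non-special nodes have index at most $6$. If $q=4$, then $r\le8$. If $q\ge5$ and both nodes are special, then $(q-4)+(r-4)\le4$. If $q\ge5$ and neither is special, then $q,r\le6$. In all three cases $q+r\le12$. Finally, let $q\ge5$ with exactly one special node. We may assume that $B(0,y,z)=y^2z^2$. Then
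\[
4c_4(0,y,z)=(b_2(0,y,z)-yz)(b_2(0,y,z)+yz).
\]
The two factors have no common double root, so the special node has index at most $7$. Hence $q+r\le12$ or $(q,r)=(6,7)$.
\end{proof}

\subsection{Quartics of type (A.3)}

\begin{proof}[Proof of Theorem~\ref{thm:A34} for type \textup{(A.3)}]
Since $p$ is a double point, $a_0\ne0$. If $e_0=0$, then $S$ is singular along $\{y=z=0\}$. If $b_0=0$, then $F$ has order four at $p$ for the weights $(1,1,2)$ on $(x,y,z)$, which is impossible when $q=3$. So $a_0b_0e_0\ne0$.

Blow up $p$ with weights $(1,2,3)$ on $(x,y,z)$. For some constants $\lambda$ and $\mu$,
\[
C=\{a_0z^2+b_0y^3+\lambda xyz+e_0x^3z+\mu x^2y^2=0\}.
\]
By setting each variable equal to zero in turn, we see that $C$ is smooth along $\{xyz=0\}$. So its node satisfies $xyz\ne0$.

Let $\Pi=\{z=0\}$. On the chart $z=1$, give $(y,x,w)$ the weights $(1,2,3)$. Then $F$ has degree six and contains $w^2$ and $x^3$. After completing the square and rescaling,
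\begin{equation}\label{eq:A3}
F=w^2-x^3-p_2(y)x^2-p_4(y)x-p_6(y),\qquad\deg p_i\le i .
\end{equation}
So the closure $T\subset\pp(1,1,2,3)$ of $S\setminus\Pi$ is a del Pezzo surface of degree one. Its curve at infinity $C_T$ is irreducible of arithmetic genus one. In the original coordinates, the map to $\pp(1,1,2,3)$ is $[z:y:xz:wz^2]$. On the chart $(w,x,y,z)=(1,\epsilon,\epsilon^2y_1,\epsilon^3z_1)$ of the blow-up, it becomes
\[
[\,\epsilon z_1/y_1:1:z_1/y_1^2:z_1^2/y_1^3\,].
\]
This is an open embedding where $y_1z_1\ne0$. By Lemma~\ref{lem:blowup}(3), $C_T$ has a node at which $T$ has type $A_{r-7}$. If $r\le10$, then Proposition~\ref{prop:dP} gives a $\Dfour$.

Let $r\ge11$. Put $\epsilon=1/y$ and $\xi=x/y^2$. Near its node at infinity, $T$ is the double plane branched along
\[
P(\epsilon,\xi):=\xi^3+\epsilon^2p_2(1/\epsilon)\xi^2+\epsilon^4p_4(1/\epsilon)\xi+\epsilon^6p_6(1/\epsilon)=0 .
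\]
The function $P(\epsilon,\cdot)$ has a non-degenerate critical point $\xi(\epsilon)$, and the critical value has order $r-6\ge5$. Adding to $x$ a polynomial in $y$ of degree at most two, we may assume that $\xi(\epsilon)=O(\epsilon^3)$. Then
\[
P(\epsilon,0)=O(\epsilon^5),\qquad \partial_\xi P(\epsilon,0)=O(\epsilon^3),\qquad \partial_\xi^2P(0,0)\ne0 .
\]
In other words, $\deg p_6\le1$, $\deg p_4\le1$ and $\deg p_2=2$. So \eqref{eq:A3} is quadratic in $(w,y)$, and $\delta$ is a non-zero constant times $x^2$. Lemma~\ref{lem:split} gives a torus.
\end{proof}

\subsection{Quartics of type (A.4)}

\begin{proof}[Proof of Theorem~\ref{thm:A34} for type \textup{(A.4)}]
Since $wz=Q-x^2$, we have
\[
zF=zQ^2+y^3(Q-x^2)+z\bigl((2a_1x+b_2)Q+c_2x^2+d_3x+e_4\bigr).
\]
The right side is quadratic in $(Q,x)$. Call it $f_0$ when $(y,z)=(s,1)$, and $f$ when $(y,z)=(1,t)$. Write $\delta_0,\Delta_0$ and $\delta,\Delta$ for the corresponding invariants. From $f(t;Q,x)=t^5f_0(1/t;Q/t^2,x/t)$ we get
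\begin{equation}\label{eq:A4}
\delta(t)=t^4\delta_0(1/t),\qquad \Delta(t)=t^9\Delta_0(1/t).
\end{equation}
Here $\delta_0=s^3+a_1(s,1)^2-c_2(s,1)$ is a monic cubic. Also $\Delta(0)\ne0$, since $f=Q-x^2$ at $t=0$.

Blow up $p$ with weights $(1,2,3)$ on the local coordinates $(x,y,Q)$. The initial form is $Q^2+y^3$ modulo $x$. So the node of $C$ lies in the chart $(x,y,Q)=(\epsilon,\epsilon^2y_1,\epsilon^3Q_1)$. There $z=\epsilon^2\nu$ with $\nu:=\epsilon Q_1-1$, and
\[
s=y/z=y_1/\nu,\qquad [\,Q/z^2:x/z:1\,]=[\,Q_1/\nu:1:\epsilon\nu\,].
\]
These formulas define an isomorphism near $\{\epsilon=0\}$. It identifies $(\widetilde S,C)$ in this chart with a neighborhood of $C_{f_0}$ in $X_{f_0}$. The curve $C_{f_0}$ is the double cover of $\A^1$ branched along $\delta_0$, and it has a node. Hence $\delta_0$ has one double root and one simple root. The substitutions $y\mapsto y+\lambda z$ preserve the form (A.4), again because $wz=Q-x^2$. So we may assume that the double root is $s=0$.

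The surface $X_{f_0}$ has type $A_{r-7}$ at the node, which is the only point of $C_{f_0}$ over $s=0$. In particular, it is not singular along that fiber. Put $k:=\ord_{s=0}\Delta_0$. By Lemma~\ref{lem:fiber}, we have $k\ge6$ if and only if $r\ge12$. By \eqref{eq:A4}, $\delta$ has degree two and distinct roots, and $\deg\Delta=9-k$.

Finally, let $\Pi=\{y=0\}$. On the chart $y=1$, we can write $F=w+P(t,Q,x)$ and $f=Q-x^2+tP$ for a polynomial $P$. So $(t,Q,x,F)$ identifies $\pp^3\setminus\Pi$ with $\{f=t\theta\}$; the inverse is given by $w=\theta-P$. Proposition~\ref{prop:conic} gives a torus if $r\ge12$ and a $\Dfour$ if $r\le11$.
\end{proof}

\section{Non-normal quartic surfaces}

Until the last subsection, $S$ is non-normal and has no triple point. By Lemma~\ref{lem:cycle}, $\Sigma=\pi(D)$ is connected. A general plane section of $S$ is an irreducible quartic with $\deg\Sigma$ singular points, so $\deg\Sigma\le3$. The components of $\Sigma$ in a given plane have total degree at most two, since each occurs twice in the plane section. Three concurrent non-coplanar double lines would force a triple point. Hence $\Sigma$ is one of the curves named in Theorem~\ref{thm:B}. In particular, it contains a line, or it is a smooth conic, or it is a twisted cubic.

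\subsection{Quartics with a double line}
Let $L=\{y=z=0\}\subset\Sigma$. Then
\[
F=a_2w^2+2b_2wx+c_2x^2+2d_3w+2e_3x+g_4,
\]
where the coefficients are forms in $y,z$. Regard $F$ as a quadratic polynomial in $(w,x)$. Then $\delta$ and $\Delta$ are binary forms of degrees four and eight. On the blow-up of $L$, the pair $(\widetilde S,C)$ is the associated family of conics over $\pp^1_{y,z}$ together with its curve at infinity. The matrix $M$ vanishes nowhere, since $S$ is irreducible.

If $C$ does not contain the line over a given point of $\pp^1_{y,z}$, then near that point it is the double cover branched along $\delta$. If it does, the rest of $C$ meets this line transversally in two points, and $\delta$ has a double root. Since $C$ is a cycle, we conclude that $\delta$ has one or two double roots and no worse ones. The nodes of $C$ lie over the double roots, with at least one over each. This leaves two cases.

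\begin{itemize}
\item[(I)] \emph{There are two double roots.} We may assume that $\delta=y^2z^2$. Lemma~\ref{lem:split}, applied on the chart $z=1$, gives a torus.
\item[(II)] \emph{There is one double root.} Place it at $z=0$, and put $k:=\ord_{z=0}\Delta\le\infty$. Apply Proposition~\ref{prop:conic} to $\Pi=\{z=0\}$, $f=F(w,x,t,1)$ and $\ell=1$. If $k\ge5$, there is a torus. If $k\le4$, then $\Sigma\subset\Pi$ and $\Lambda(S)$ contains $\Dfour$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:B} when $\Sigma$ contains a line]
If $\Sigma$ is not planar, we get a torus in both cases. So assume that $\Sigma$ is planar. Then no singular curve of $\widetilde S$ dominates $\pp^1_{y,z}$. By generic smoothness, $\Delta\ne0$.

Suppose that $\Sigma=L$. If $C$ is a union of two curves of bidegree $(1,1)$, then $\delta$ is a square. Conversely, if $\delta$ is a square, then $C$ contains two sections over $\pp^1_{y,z}$. Since $C\to L$ is finite of degree two, both have bidegree $(1,1)$. So (B.1;$\alpha$) is case (I), and (B.1;$\beta$) is case (II). In the latter, $\widetilde S$ is normal and all nodes of $C$ lie over $z=0$. Lemmas~\ref{lem:fiber}(2) and~\ref{lem:blowup}(2) show that $k\ge5$ if and only if $q-3\ge4$.

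Suppose that $\Sigma=L\cup L'$. In case (I), the curve $C$ has at least two nodes, so $S$ has at least two degenerate cusps. In case (II), Lemma~\ref{lem:fiber} shows that the fiber of $\widetilde S$ over $z=0$ is the strict transform of $L'$, doubled. It meets $C$ in one point, so $L$ carries exactly one degenerate cusp. By Lemma~\ref{lem:fiber}(3), there is another one on $L'\setminus L$ if and only if $k\ge5$.
\end{proof}

\subsection{Quartics with a double conic or twisted cubic}

\begin{proof}[Proof of Theorem~\ref{thm:B} when $\Sigma$ is a smooth conic]
Write $\Sigma=\{w=Q=0\}$ with $Q=xz-y^2$, and let $\Pi=\{w=0\}$. Since $F\in(w,Q)^2$ is irreducible, we may write $F=Q^2+a_1wQ+b_2w^2$. The map given by $v=Q/w$ identifies the blow-up of $\Sigma$ with the blow-up of the quadric
\[
W:=\{xz-y^2=wv\}\subset\pp^4_{w,x,y,z,v}
\]
at $o=[0:0:0:0:1]$. Put $P:=v^2+a_1v+b_2$, which does not vanish at $o$. Then $\widetilde S=W\cap\{P=0\}$ is a del Pezzo surface of degree four, and $C$ is its section by $\{w=0\}$. As a double cover of $\Sigma$, the curve $C$ is irreducible or a union of two conics. If $q=3$, then $\widetilde S$ is smooth along $C$, and Proposition~\ref{prop:dP} gives a $\Dfour$.

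If $q\ge4$, then $\widetilde S$ is singular at a node of $C$. We may assume that this node is $[0:0:0:1:v_0]$. Taking $v-v_0z$ and $x-v_0w$ as new coordinates preserves the equation of $W$ and makes $v_0=0$. The tangent space to $W$ at the node is then $\{x=0\}$. Since $\widetilde S$ is singular there, the only term of $P$ that can involve $z$ is $xz$. We remove it using the equation of $W$, so that $P=P(w,x,y,v)$.

The tangent cone of $C$ at the node is $\{P(0,0,y,v)=0\}$, so this binary form is non-degenerate. The open subset $\{w=1,\ x\ne0\}$ of $W$ is an open subset of $\pp^3$, with coordinates $(x;y,v)\in\G_m\times\A^2$. On it, $S$ is given by $P(1,x,y,v)$, for which $\delta$ is a non-zero constant. Lemma~\ref{lem:split} gives a torus.
\end{proof}

The last case is due to \cite{AFM}. We include a direct proof.

\begin{proof}[Proof of Theorem~\ref{thm:B} when $\Sigma$ is a twisted cubic]
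The secant lines make the blow-up of $\Sigma$ a $\pp^1$-bundle over $\operatorname{Sym}^2\Sigma=\pp^2$, given by the quadrics through $\Sigma$. So $\widetilde S$ is the preimage of a smooth conic $N$. The divisor $E=\Sigma\times\Sigma$ is the double cover of $\pp^2$ branched along the diagonal conic. Since $C$ has a node, $N$ meets the diagonal with multiplicity exactly two at some point.

Write $\Sigma=\{(\tau,\tau^2,\tau^3)\}$ in the chart $w=1$, so that this point corresponds to $\tau=\infty$. In the coordinates $\sigma=\tau_1+\tau_2$ and $\rho=\tau_1\tau_2$, the diagonal is $\rho=\sigma^2/4$. Hence $N$ is $\rho=a\sigma^2+b\sigma+c$ with $a\ne1/4$. The secant line $(\sigma,\rho)$ is given by
\[
y-\sigma x+\rho=z-\sigma y+\rho x=0 .
\]
Put $t:=y-x^2$. Then $z=\sigma t+xy$, so $(t;x,\sigma)$ identifies $\{t\ne0\}$ with $\G_m\times\A^2$. In these coordinates, $S$ is
\[
x^2-x\sigma+a\sigma^2+b\sigma+c+t=0 .
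\]
Here $\delta=1/4-a\ne0$, and Lemma~\ref{lem:split} gives a torus.
\end{proof}

\subsection{The lattice criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
One implication is Theorem~\ref{thm:obstruction}. For the other, we must show that every $S$ has a torus or a $\Dfour$. We did this above when $S$ has no triple point.

Since the pair is log canonical, $S$ has no point of multiplicity four. So it remains to consider $F=wf_3+f_4$, where $f_3\neq0$ and $f_4$ are forms in $x,y,z$. This case is also in \cite{AFM}. By Lemma~\ref{lem:blowup}(1), the cubic $\{f_3=0\}$ has a node. We may therefore assume that $f_3=xyz+g(x,y)$. On the chart $x=1$, the functions $(y,f_3,F)$ identify $\{yf_3F\ne0\}$ with $\G_m^3$.
\end{proof}

\appendix
\section{Use of AI}
This article was written by an AI model. No computer algebra was used, and no proof depends on a machine computation.

\begin{thebibliography}{AFM}

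\bibitem[AFM]{AFM} E.~Alves da Silva, F.~Figueroa and J.~Moraga, \emph{Algebraic tori in the complement of quartic surfaces}, arXiv:2411.03506.

\bibitem[Bea]{Bea} A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.

\bibitem[Duc]{Duc} T.~Ducat, \emph{Quartic surfaces up to volume preserving equivalence}, Selecta Math. \textbf{30} (2024); arXiv:2212.02151.

\bibitem[Fri]{Fri} R.~Friedman, \emph{On the geometry of anticanonical pairs}, arXiv:1502.02560.

\bibitem[GHK]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES \textbf{122} (2015), 65--168.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

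\bibitem[Man]{Man} T.~Mandel, \emph{Classification of rank 2 cluster varieties}, SIGMA \textbf{15} (2019), 042.

\bibitem[Mor]{Mor} J.~Moraga, \emph{Cluster type varieties}, arXiv:2602.23584.

\bibitem[MO]{MO} J.~Moraga and T.~Oda, \emph{Cluster type boundaries on $\pp^3$}, arXiv:2611.35850.

\bibitem[MY]{MY} J.~Moraga and J.~I.~Y\'a\~nez, \emph{Calabi--Yau pairs of complexity two}, arXiv:2412.18830.

\end{thebibliography}

\end{document}
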